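# A short proof of the pointwise Calderón–Zygmund estimate for the $p$-Laplace system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Breit, Cianchi, Diening, Kuusi and Schwarzacher proved that finite-energy solutions of $\operatorname{div}(|\nabla u|^{p-2}\nabla u)=\operatorname{div}F$ in $\mathbb R^n$ satisfy $M^\sharp(|\nabla u|^{p-2}\nabla u)\le cM^{\sharp,p'}F$. We give a short proof that treats all $1<p<\infty$ together. The only regularity theory it uses is the classical $C^{1,\alpha}$ estimate for $p$-harmonic maps and the linear theory of constant-coefficient systems. The idea is to measure the oscillations of the gradient and of the flux simultaneously, in $L^{\min\{p,p'\}}$. In this norm a single test function shows that the linearization error is small.

## 1. Introduction

Let $n\ge2$, $N\ge1$ and $1<p<\infty$. Put
$$p'=\frac p{p-1},\qquad s=\min\{p,p'\},\qquad A(\xi)=|\xi|^{p-2}\xi\quad(\xi\in\mathbb R^{N\times n}).$$
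Throughout, $\Omega\subset\mathbb R^n$ is open, $F\in L^{p'}_{\rm loc}(\Omega;\mathbb R^{N\times n})$, and $u\in W^{1,p}_{\rm loc}(\Omega;\mathbb R^N)$ is a local weak solution of
$$\operatorname{div}G=\operatorname{div}F,\qquad G:=A(\nabla u).\tag{1}$$
We write $\langle g\rangle_B$ for the mean of $g$ over a ball $B$, and
$$\|g\|_{q,B}=\langle|g|^q\rangle_B^{1/q},\qquad \operatorname{osc}_q(g;B)=\|g-\langle g\rangle_B\|_{q,B},\qquad M^{\sharp,q}g(x)=\sup_{B\ni x}\operatorname{osc}_q(g;B).$$
Thus $M^\sharp=M^{\sharp,1}$ is the usual sharp maximal operator. The following is the main theorem of [3]. (We use the numbering of the arXiv version.)

**Theorem 1** ([3, Theorem 1.1]). *Let $\Omega=\mathbb R^n$ and $\nabla u\in L^p(\mathbb R^n)$. There is $c=c(n,N,p)$ such that*
$$M^\sharp G(x)\le M^{\sharp,s}G(x)\le c\,M^{\sharp,p'}F(x)\qquad\text{for every }x\in\mathbb R^n.$$

We deduce it from a local estimate. In it, $\kappa=\kappa(n,N,p)\in(0,1]$ is any Hölder exponent for the flux of $p$-harmonic maps, in the sense of (U) below.

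**Theorem 2.** *Let $0\le\beta<\kappa$. There is $C=C(n,N,p,\beta)$ such that, for all concentric balls $B_\rho\subset B_R\Subset\Omega$,*
$$\operatorname{osc}_s(G;B_\rho)\le C\Big(\frac\rho R\Big)^\beta\operatorname{osc}_{p'}(G;B_R)+C\sup_{\rho\le r\le R}\Big(\frac\rho r\Big)^\beta\operatorname{osc}_{p'}(F;B_r).$$

Both theorems are proved in Sections 2 and 3. Section 4, which is not needed for them, derives the other pointwise estimates of [3].

### Previous work

The estimate $\|G\|_{L^q}\le C\|F\|_{L^q}$ for $p'\le q<\infty$ is due to Iwaniec [13] and DiBenedetto–Manfredi [5]. The BMO estimate for $G$ is due to Diening–Kaplický–Schwarzacher [7]. The pointwise estimate was obtained in [3].

The proof in [3] rests on a decay estimate reached through nineteen auxiliary statements. It uses:

- shifted Young functions and shift-change inequalities;
- self-improving reverse Hölder inequalities;
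- excess-decay theorems for $p$-harmonic maps $v$, both for $A(\nabla v)$ and for $|\nabla v|^{(p-2)/2}\nabla v$, from [7, 8];
- separate non-degenerate arguments for $p<2$ and $p\ge2$. The latter controls the linearization error by a preliminary decay estimate at a finer scale and a Besicovitch covering.

Balci–Diening–Weimar [2] use the same framework to improve the decay rate in the plane, and [4] treats the boundary. I know of no proof of Theorem 1 simpler than that of [3].

The difficulty is the *linear* dependence on $\operatorname{osc}_{p'}F$. For $p>2$, energy comparison alone leads to the power $p'/2<1$ of this quantity. This power appears, for example, in the recent work of Lee–Ok [14] on obstacle problems.

### What is new

The new ingredients are the excess (3) and Steps 1 and 2 of Lemma 5. With them, none of the four items above is needed. As a by-product, the left-hand exponent in Theorem 1 can be any $q<p'$ (§4.1). For $p<2$ this improves the exponent $2$ of [3, Remark 1.2].

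The distinction between degenerate and non-degenerate balls is classical. So is bounding a Taylor remainder by an energy; see for instance [9]. Applying linear Calderón–Zygmund theory to the linearized system is an idea of [3], used there for $p\ge2$.

## 2. Three classical facts

Constants implicit in $\lesssim$ and $\approx$ depend only on $n,N,p$. We freely use that $\operatorname{osc}_q(g;B)\le2\|g-g_0\|_{q,B}$ for every constant $g_0$, and consequently
$$\operatorname{osc}_q(g;B')\le2\frac{|B|}{|B'|}\operatorname{osc}_q(g;B)\qquad\text{for }B'\subset B.\tag{2}$$

**(A) Monotonicity** (see e.g. [6, Lemma 3]). For all matrices $\xi\ne\zeta$,
$$|A(\xi)-A(\zeta)|\approx(|\xi|+|\zeta|)^{p-2}|\xi-\zeta|,$$
$$(A(\xi)-A(\zeta))\cdot(\xi-\zeta)\approx|A(\xi)-A(\zeta)|\,|\xi-\zeta|.$$

**(U) Uhlenbeck's theorem** ([15] for $p\ge2$, [1] for $p<2$). If $v\in W^{1,p}(B_1)$ and $\operatorname{div}A(\nabla v)=0$, then $\|\nabla v\|_{C^{0,\alpha_0}(B_{1/4})}\lesssim\|\nabla v\|_{p,B_1}$, where $\alpha_0=\alpha_0(n,N,p)>0$. Since $A$ is locally Hölder continuous, there is $\kappa\in(0,1]$ such that
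$$\sup_{B_\theta}|A(\nabla v)-A(\nabla v(0))|\lesssim\theta^\kappa\|\nabla v\|_{p,B_1}^{p-1}\qquad(0<\theta\le\tfrac14).$$
The right-hand side contains the full energy, so this is weaker than an excess-decay estimate.

**(L) Linear systems.** Let $L$ be a constant symmetric linear map of $\mathbb R^{N\times n}$ with eigenvalues between $1$ and $p-1$. Suppose that $w\in W^{1,s}(B)$, $\Phi\in L^s(B)$ and $\operatorname{div}L\nabla w=\operatorname{div}\Phi$ in $B$. Then there is a matrix $Q$ with $|Q|\lesssim\|\nabla w\|_{s,B}+\|\Phi\|_{s,B}$ and
$$\|\nabla w-Q\|_{s,\theta B}\lesssim\theta\|\nabla w\|_{s,B}+\theta^{-n}\|\Phi\|_{s,B}\qquad(0<\theta\le\tfrac12).$$

To see this, take $B=B_1$. The Calderón–Zygmund theorem gives $z$ with $\operatorname{div}L\nabla z=\operatorname{div}\Phi$ in $B$ and $\|\nabla z\|_{s,B}\lesssim\|\Phi\|_{s,B}$. Then $h=w-z$ solves the homogeneous system, so $\sup_{B_{1/2}}(|\nabla h|+|\nabla^2h|)\lesssim\|\nabla h\|_{s,B}$. Take $Q=\nabla h(0)$. For this linear theory see e.g. [11].

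## 3. Proof of Theorems 1 and 2

For a ball $B\Subset\Omega$ and a matrix $P\neq0$, define
$$e(P;B)=\Big\|\,|G-A(P)|+|P|^{p-2}|\nabla u-P|\,\Big\|_{s,B},\qquad E(B)=\inf_{P\ne0}e(P;B).\tag{3}$$
Put also
$$m(B)=\|G\|_{p',B}=\|\nabla u\|_{p,B}^{p-1},\qquad f(B)=\operatorname{osc}_{p'}(F;B).$$
When $B$ is fixed, we omit it from $E$, $m$, $f$, norms and means.

Rescaling the variable and subtracting a constant from $F$, we may always assume that $B=B_1$ and $\langle F\rangle=0$. The substitution $(u,F,P)\mapsto(\lambda u,\lambda^{p-1}F,\lambda P)$, $\lambda>0$, preserves (1) and multiplies $e,E,m,f$ by $\lambda^{p-1}$. This allows one more normalization.

**Lemma 3** (elementary properties).

(a) *$E(B')\le\frac{|B|}{|B'|}E(B)$ for every ball $B'\subset B$.*

(b) *$m(B)\le|P|^{p-1}+e(P;B)$ for every $P\ne0$.*

(c) *$\frac12\operatorname{osc}_s(G;B)\le E(B)\lesssim\operatorname{osc}_{p'}(G;B)$.*

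*Proof.* Part (a) and the first inequality in (c) are immediate.

For (b), normalize $|P|=1$ and write $e=e(P;B)$. If $s=p'$, then $m=\|G\|_s\le1+e$. If $s=p$, then $m=\|\nabla u\|_s^{p-1}\le(1+e)^{p-1}\le1+e$.

It remains to prove the second inequality in (c). If $m=0$, let $P\to0$. Otherwise normalize $m=1$, and let $P=A(P)$ be a matrix of norm one closest to $\langle G\rangle$. Then $|P-\langle G\rangle|=1-|\langle G\rangle|\le\operatorname{osc}_{p'}(G;B)$, so
$$\|G-A(P)\|_{p'}\le2\operatorname{osc}_{p'}(G;B).$$
By (A), $|\nabla u-P|\approx(1+|\nabla u|)^{2-p}|G-A(P)|$. This gives $\|\nabla u-P\|_s\lesssim\|G-A(P)\|_{p'}$: directly if $p\ge2$, and by Hölder's inequality with $\frac1p=\frac{2-p}p+\frac1{p'}$ if $p<2$. ∎

**Lemma 4** (comparison with a $p$-harmonic map). *Let $\mu,\delta>0$. If $m(B)\le\mu$ and $f(B)\le\delta\mu$, then*
$$E(\theta B)\lesssim\big(\theta^\kappa+\theta^{-n}\delta^{1/(2p')}\big)\mu\qquad(0<\theta\le\tfrac14).$$

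*Proof.* Normalize $\mu=1$. Let $v$ minimize $\int_B|\nabla v|^p$ in $u+W^{1,p}_0(B)$, so that $\|\nabla v\|_p\le\|\nabla u\|_p\le1$. Put $W=|\nabla u|+|\nabla v|$ and $D=|G-A(\nabla v)|$. Testing the equations for $u$ and $v$ with $u-v$ and using (A), we get
$$\langle D^2W^{2-p}\rangle\lesssim\big\langle(G-A(\nabla v))\cdot\nabla(u-v)\big\rangle=\langle F\cdot\nabla(u-v)\rangle\le2\delta.$$
(The first integrand is read as $0$ where $W=0$.) Since $D\le2W^{p-1}$, we have $D^{p'}\lesssim DW$. Hence
$$\langle D^{p'}\rangle\lesssim\langle D^2W^{2-p}\rangle^{1/2}\langle W^p\rangle^{1/2}\lesssim\delta^{1/2}.$$
By Lemma 3(c) and (U),
$$E(\theta B)\lesssim\|G-A(\nabla v(0))\|_{p',\theta B}\lesssim\theta^\kappa+\theta^{-n}\|D\|_{p'}.\qquad∎$$

**Lemma 5** (linearization). *There are $\varepsilon_0,\gamma\in(0,1]$, depending only on $n,N,p$, with the following property. If $0<\varepsilon\le\varepsilon_0$, $E(B)\le\varepsilon\,m(B)$ and $f(B)\le\varepsilon E(B)$, then*
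$$E(\theta B)\lesssim(\theta+\theta^{-n}\varepsilon^\gamma)E(B)\qquad(0<\theta\le\tfrac14).$$

*Proof.* By Lemma 3(a) we may assume $E>0$. Choose $P$ with $e:=e(P;B)\le2E$, and normalize $|P|=1$. Lemma 3(b) gives $e\le2\varepsilon(1+e)$. Taking $\varepsilon_0\le\frac14$, we obtain
$$e\le4\varepsilon\le1,\qquad \|F\|_{p'}=f\le\varepsilon e.\tag{4}$$
Let $L$ be the derivative of $A$ at $P$, namely $L\xi=\xi+(p-2)(P\cdot\xi)P$. It is symmetric, with eigenvalues $1$ and $p-1$. Put
$$X=\nabla u-P,\qquad Y=G-A(P),\qquad H=Y-LX,\qquad d=|X|+|Y|.$$
Then $\|d\|_s=e$. Let $w$ be the function with $\nabla w=X$ and $\langle w\rangle=0$.

*Step 1: pointwise bounds.* By (A), $|Y|\approx(1+|X|)^{p-2}|X|$ and $X\cdot Y\approx|X||Y|$.

- Where $|X|\le\frac12$, we have $|Y|\approx|X|$ and $X\cdot Y\approx|X|^2$. Taylor's formula gives $|H|\lesssim|X|^2$.
- Where $|X|>\frac12$, we have $|Y|\approx|X|^{p-1}$. Since $s\max\{1,p-1\}=p$, this gives $X\cdot Y\approx|X|^p\approx|Y|^{p'}\approx d^s$. Trivially $|H|\lesssim d$.

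In both regions, therefore,
$$|H|^s\lesssim X\cdot Y,\qquad |X|^p+|Y|^{p'}\lesssim d^s.\tag{5}$$
As also $|X|^s\le d^s$ and $|Y|^s\le d^s$, it follows that
$$\|X\|_a\lesssim e^{s/a}\quad(s\le a\le p),\qquad\|Y\|_b\lesssim e^{s/b}\quad(s\le b\le p').\tag{6}$$

*Step 2: the remainder is small.* We claim that
$$\|H\|_{s,\frac12B}\lesssim\varepsilon^\gamma e.\tag{7}$$
If $p=2$, then $H=0$ and we take $\gamma=1$. Otherwise $s<2$. For $a,b$ as in (6), the sum $\frac1a+\frac1b$ takes every value in $[1,\frac2s]$. So we can fix $a,b$, depending only on $n$ and $p$, with
$$\tau:=\tfrac1a+\tfrac1b-1\in(0,\tfrac1n).$$
Since $\frac1{b'}=\frac1a-\tau$, the Sobolev–Poincaré inequality gives $\|w\|_{b'}\lesssim\|X\|_a$. It also gives $\|w\|_p\lesssim\|X\|_p$.

Fix a cut-off function $\eta\in C_c^\infty(B)$ with $\eta\ge0$ and $\eta=1$ on $\frac12B$. Test $\operatorname{div}Y=\operatorname{div}F$ with $\eta w$. By (4) and (6),
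$$\begin{aligned}\langle\eta\,X\cdot Y\rangle&=\langle F\cdot\nabla(\eta w)\rangle-\langle Y\cdot(w\otimes\nabla\eta)\rangle\\&\lesssim\|F\|_{p'}\|X\|_p+\|Y\|_b\|X\|_a\\&\lesssim\varepsilon e^{1+s/p}+e^{s(1+\tau)}\ \lesssim\ \varepsilon^\tau e^s.\end{aligned}$$
In the last step we used $1+s/p\ge s$, which is equivalent to $s\le p'$. Together with (5), this proves (7) with $\gamma=\tau/s$.

*Step 3: linear decay.* We have $\operatorname{div}L\nabla w=\operatorname{div}(F-H)$. Apply (L) on $\frac12B$. By (4) and (7), there is $Q$ with $|Q|\lesssim e$ and
$$\|\nabla u-(P+Q)\|_{s,\theta B}=\|X-Q\|_{s,\theta B}\lesssim(\theta+\theta^{-n}\varepsilon^\gamma)e.$$
If $\varepsilon_0$ is small, then $|Q|\le\frac12$. Hence $|P+Q|\approx1$, and Taylor's formula gives
$$G-A(P+Q)=L(X-Q)+H+O(|Q|^2),\qquad |Q|^2\lesssim\varepsilon e.$$
Using (7) once more, we conclude that $e(P+Q;\theta B)\lesssim(\theta+\theta^{-n}\varepsilon^\gamma)e$. ∎

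**Proof of Theorem 2.** Let $C_0$ be a constant valid in Lemmas 4 and 5. Since $\beta<\kappa\le1$, we can choose, in this order, positive numbers $\theta_1\le\frac14$, $\varepsilon\le\varepsilon_0$, $\theta_2\le\theta_1$ and $\delta\le\varepsilon$ such that
$$2C_0\theta_1\le\theta_1^\beta,\qquad\varepsilon^\gamma\le\theta_1^{n+1},\qquad2C_0\theta_2^\kappa\le\varepsilon\theta_2^\beta,\qquad\delta^{1/(2p')}\le\theta_2^{n+\kappa}.$$
Every ball $B\Subset\Omega$ falls into one of three cases.

1. If $f\ge\delta E$, Lemma 3(a) gives $E(\theta_1B)\le\theta_1^\beta Kf$, where $K=\theta_1^{-n-\beta}/\delta$.
2. If $f<\delta E$ and $E\le\varepsilon m$, Lemma 5 gives $E(\theta_1B)\le\theta_1^\beta E$.
3. If $f<\delta E$ and $E>\varepsilon m$, Lemma 4 with $\mu=E/\varepsilon$ gives $E(\theta_2B)\le\theta_2^\beta E$.

Starting from $r_0=R$, we thus obtain radii $r_{j+1}\in\{\theta_1r_j,\theta_2r_j\}$ with
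$$r_{j+1}^{-\beta}E(B_{r_{j+1}})\le\max\big\{r_j^{-\beta}E(B_{r_j}),\ Kr_j^{-\beta}f(B_{r_j})\big\}.$$
Iterate down to the last radius $r_j\ge\rho$. Since $r_j\le\rho/\theta_2$, Lemma 3(a) yields
$$E(B_\rho)\le C\Big(\frac\rho R\Big)^\beta E(B_R)+C\sup_{\rho\le r\le R}\Big(\frac\rho r\Big)^\beta f(B_r).\tag{8}$$
Now apply Lemma 3(c) on both sides. ∎

**Proof of Theorem 1.** Let $B_\rho$ be any ball containing $x$. All larger concentric balls also contain $x$, so Theorem 2 with $\beta=0$ gives
$$\operatorname{osc}_s(G;B_\rho)\lesssim R^{-n/p'}\|\nabla u\|_{L^p(\mathbb R^n)}^{p-1}+M^{\sharp,p'}F(x).$$
Let $R\to\infty$ and take the supremum over $B_\rho$. ∎

## 4. The other pointwise estimates of [3]

### 4.1. Larger exponents on the left

**Corollary 6.** *Theorems 1 and 2 hold with $s$ replaced by any $q\in(1,p')$, with constants depending also on $q$. In particular, they hold with the exponent $\min\{2,p'\}$ of* [3, Remarks 1.2 and 1.4], *which equals $s$ if $p\ge2$ and is less than $p'$ if $p<2$.*

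*Proof.* We use two standard inequalities on a cube $T$. The first is the local Fefferman–Stein inequality ([10], [11, Chapter 6]):
$$\operatorname{osc}_q(G;T)\le C\|M^\sharp_TG\|_{q,T},$$
where $M_T^\sharp$ is the sharp maximal operator over subcubes of $T$. The second is Kolmogorov's inequality for the uncentred Hardy–Littlewood operator $M$:
$$\|Mg\|_{t,T}\le C|T|^{-1}\|g\|_{L^1(\mathbb R^n)}\qquad(0<t<1).$$

If $2\sqrt n\rho>R$, the estimate of Theorem 2 with exponent $q$ follows from (2). Otherwise let $T$ be the cube circumscribed about $B_\rho$, and put
$$B^*=B_{2\sqrt n\rho},\qquad g=|F-\langle F\rangle_{B^*}|^{p'}\mathbf 1_{B^*}.$$
Given a subcube of $T$, apply (8) with $\beta=0$ to its circumscribed ball and to the concentric ball of radius $\sqrt n\rho$. The latter lies in $B^*$. By (2) and Lemma 3,
$$M^\sharp_TG\lesssim E(B^*)+(Mg)^{1/p'}\quad\text{on }T.$$
The two inequalities, with $t=q/p'$, now give $\operatorname{osc}_q(G;B_\rho)\le C(E(B^*)+f(B^*))$. Applying (8) to $B^*\subset B_R$ proves Theorem 2 with exponent $q$. Theorem 1 follows as before. ∎

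### 4.2. The weighted estimate

Let $B_{2R}\subset\Omega$ and $0\le\beta<\kappa$. Let $\omega:(0,R]\to(0,\infty)$ satisfy
$$\omega(r)\le c_\omega(r/\rho)^\beta\omega(\rho)\qquad(0<\rho\le r\le R).$$
Let $M^{\sharp,q}_{\omega,R}g(x)$ be the supremum of $\operatorname{osc}_q(g;B')/\omega(r)$ over balls $B'$ of radius $r<R$ with $x\in B'\subset B_{2R}$. (The condition $B'\subset B_{2R}$ is tacit in [3], whose proof uses it.)

**Corollary 7** ([3, Theorem 1.3]). *Let $q=s$ or $1\le q<p'$. For every $x\in B_R$,*
$$M^{\sharp,q}_{\omega,R}G(x)\le CM^{\sharp,p'}_{\omega,R}F(x)+\frac C{\omega(R)}\operatorname{osc}_{p'}(G;B_{2R}),\qquad C=C(n,N,p,q,\beta,c_\omega).$$

*Proof.* Let $B'$ be an admissible ball of radius $\rho$. If $\rho\ge R/2$, use (2) and $\omega(R)\le2c_\omega\omega(\rho)$. If $\rho<R/2$, the concentric ball of radius $R/2$ is admissible and compactly contained in $B_{2R}$. Apply Theorem 2 or Corollary 6 to this pair of balls, and divide by $\omega(\rho)$. Then use (2) and $(\rho/r)^\beta/\omega(\rho)\le c_\omega/\omega(r)$. ∎

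The range stated in [3] is $\beta<\min\{1,2\alpha/p'\}$. The exponent $\alpha\in(0,1]$ used there has the following property: if $v$ is $p$-harmonic in $B_1$ and $\|\nabla v\|_{p,B_1}\le1$, then $V=|\nabla v|^{(p-2)/2}\nabla v$ satisfies $\|V\|_{C^{0,\alpha}(B_{1/2})}\lesssim1$. We recover that range, because (U) then holds with $\kappa=\min\{1,2\alpha/p'\}$ (compare [7, Remark 5.6]).

Indeed, $A(\nabla v)=|V|^{2/p'-1}V$, which settles the case $p\le2$. For $p>2$, define $\rho\ge0$ by $\rho^\alpha=c|V(0)|$. Here $c=c(n,N,p)$ is so small that $\rho\le\frac14$ and $|V-V(0)|\le\frac12|V(0)|$ on $B_\rho$.

- If $\rho/2\le\theta\le\frac14$, then $|V|\lesssim\theta^\alpha$ on $B_\theta$. Hence $|A(\nabla v)|\lesssim\theta^{2\alpha/p'}$ there.
- If $\theta<\rho/2$, consider $v(\rho x)/(\rho|\nabla v(0)|)$ on $B_1$. Its gradient has modulus $\approx1$ and is bounded in $C^{0,\alpha}$. Linear Schauder estimates for its difference quotients bound its second derivatives on $B_{1/2}$. So on $B_\theta$ we have $|A(\nabla v)-A(\nabla v(0))|\lesssim(\theta/\rho)\rho^{2\alpha/p'}\le\theta^\kappa$.

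### 4.3. The potential estimate

**Corollary 8** ([3, Theorem 1.6]). *Let $B_R(x)\subset\Omega$, and suppose that*
$$I:=\int_0^R\operatorname{osc}_{p'}(F;B_r(x))\,\frac{dr}r<\infty.$$
*Then $x$ is a Lebesgue point of $G$, and $|G(x)|\lesssim I+\|G\|_{1,B_R(x)}$.*

This scale-invariant form is the one proved in [3]; the statement printed in the arXiv version has an extra factor $1/r$.

*Proof.* All balls are centred at $x$. Rescale so that $R=4$, and take $\beta=\kappa/2$. By (2), $f(B_r)\lesssim f(B_t)$ for $r\le t\le2r$. Hence
$$f(B_2)\lesssim I,\qquad\sup_{\rho\le r\le1}r^{-\beta}f(B_r)\lesssim\int_\rho^4t^{-\beta}f(B_t)\,\frac{dt}t.$$
Summing Theorem 2 over $\rho=2^{-j}$ gives
$$\sum_{j\ge0}\operatorname{osc}_1(G;B_{2^{-j}})\lesssim m(B_1)+I.$$
So the means $\langle G\rangle_{B_{2^{-j}}}$ converge, $x$ is a Lebesgue point, and $|G(x)|\lesssim m(B_1)+I$.

It remains to show that $m(B_1)\lesssim\|G\|_{1,B_2}+f(B_2)$. Assume $\langle F\rangle_{B_2}=0$, and put $\phi(t)=\int_{B_t}|\nabla u|^p$. For $1\le r<t\le2$, test (1) with $\eta(u-\langle u\rangle_{B_t})$, where $\eta$ is a cut-off between $B_r$ and $B_t$. Use the Sobolev–Poincaré inequality into $L^{b'}$, with $b'=np/(n-1)$, and the interpolation inequality $\|G\|_b\le\|G\|_1^{1/n}\|G\|_{p'}^{1-1/n}$ on $B_t$. This gives
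$$(t-r)\phi(r)\lesssim f(B_2)\,\phi(t)^{1/p}+\|G\|_{1,B_2}^{1/n}\,\phi(t)^{1-1/(np')}.$$
By Young's inequality,
$$\phi(r)\le\tfrac12\phi(t)+C(t-r)^{-np'}\big(\|G\|_{1,B_2}+f(B_2)\big)^{p'}.$$
The standard iteration lemma [12, Lemma 6.1] removes the term $\frac12\phi(t)$ and gives $\phi(1)\lesssim(\|G\|_{1,B_2}+f(B_2))^{p'}$, as required. ∎
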